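\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}

\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\fB}{\mathfrak B}
\newcommand{\one}{\mathbf 1}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}

\title[Logarithmic bounds for maximal sparse operators]
{A short proof of the logarithmic bounds for maximal sparse operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

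\begin{abstract}
Let $\Lambda$ be the pointwise maximum of $N$ sparse operators, generated by
finite-martingale collections in a measure space, and let $\cM_\cS$ be the
maximal function over all the sets involved. We prove that, for
$0<p<\infty$ and $N\ge2$,
\[
\|\Lambda f\|_{L^{p,\infty}}\lesssim \log N\cdot\|\cM_\cS f\|_{L^{p,\infty}},
\qquad
\|\Lambda f\|_{L^{p}}\lesssim \log N\cdot\|\cM_\cS f\|_{L^{p}}.
\]
This contains the main theorem of Karagulyan and Lacey on these operators, and
for $1<p<2$ it lowers their power of $\log N$ from $1/(p-1)$ to the sharp value
$1$. Both bounds come from one application of Chebyshev's inequality, and the
proof takes about a page.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cS_1,\dots,\cS_N$ be sparse collections of sets in a measure space, with
union $\cS$, and let $\avg fR$ be the mean of $|f|$ over $R$. Consider the
operators
\begin{equation}\label{e:ops}
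\Lambda f=\max_{1\le k\le N}\sum_{R\in\cS_k}\avg fR\one_R,
\qquad
\cM_\cS f=\sup_{R\in\cS}\avg fR\one_R .
\end{equation}
Clearly $\cM_\cS f\le\Lambda f$. Karagulyan and Lacey showed that in norm the
reverse inequality fails only by a logarithm. Their hypothesis, recalled in
Section~\ref{s:sparse}, holds for balls and cubes in $\mathbb R^n$. We write
$\log_+N=\max\{1,\log_2N\}$.

\begin{prior}[\cite{KL}]\label{t:KL}
If the $\cS_k$ are finite-martingale sparse collections, then
\begin{align*}
\|\Lambda\|_{L^p\to L^{p,\infty}}
&\lesssim\log_+N\cdot\|\cM_\cS\|_{L^p\to L^{p,\infty}},&&1\le p<\infty,\\
\|\Lambda\|_{L^p\to L^{p}}
&\lesssim(\log_+N)^{\max\{1,1/(p-1)\}}\cdot\|\cM_\cS\|_{L^p\to L^{p}},&&1<p<\infty.
\end{align*}
\end{prior}

Combined with Katz's bounds for directional maximal functions \cite{Katz}, this
gave them estimates for directional singular integrals in the plane whose
kernels change from line to line. The two inequalities have separate proofs in
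\cite{KL}. The first sorts the sets by the size of their averages and applies an
exponential overlap estimate to each class. The second linearizes the maximum,
expands the $p$-th power according to the number of generations between two
sets, and absorbs the operator norm. The exponent $1/(p-1)$ comes from this
expansion.

Other maxima of $N$ operators have been treated in two ways. Grafakos,
Honz\'{\i}k and Seeger \cite{GHS} handle Mikhlin--H\"ormander multipliers by
means of an exponential good-$\lambda$ inequality. Inequalities of that kind are
known for dyadic sums, see \cite{HJ} and \cite[\S8]{LLO}, and they rest on
stopping times and overlap estimates. Closer to our argument is the work of
Fragkos, Krause and Lacey \cite[Lemma 4.1]{FKL}. Following
\cite[Theorem E]{CCDO}, they remove an enlarged level set of the
Hardy--Littlewood maximal function, and they then apply H\"older's inequality
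with an exponent of order $\log N$. This gives a weak $(1,1)$ bound of order
$(\log N)^2$ on the line, for operators that satisfy a weaker form of sparse
domination.

We prove both parts of Theorem~\ref{t:KL} at once. Our main result,
Theorem~\ref{t:main}, compares $\Lambda f$ with $\cM_\cS f$ for each individual
$f$, and has the following consequence.

\begin{corollary}\label{c:norm}
Both inequalities of Theorem~\ref{t:KL} hold, and in the second the exponent
$\max\{1,1/(p-1)\}$ can be replaced by $1$.
\end{corollary}

The method is to cut off the coefficients $\avg fR$ at a height $\lambda$. This
changes nothing on the set $\{\cM_\cS f\le\lambda\}$. Each truncated sum has
$L^q$ norm at most a constant times $q\,\|\min\{\cM_\cS f,\lambda\}\|_q$, and for
$q\ge\log_2N$ Chebyshev's inequality pays for the union over $k$. No
generations, stopping times, overlap estimates or linearization are needed.

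The tools are classical. The $L^q$ bound is the usual duality estimate for a
sparse sum, as in \cite{CMP}, and a variant of it is one step of the proof in
\cite{KL}. Passing to smaller exponents by truncation is familiar from
martingale theory, and our inequality \eqref{e:key} has the shape of Lenglart's
\cite{Len}. What we add is the observation that these tools alone give the whole
theorem, with the sharp power of the logarithm.

\section{Sparse Operators}\label{s:sparse}

Fix a measure space $(X,\mu)$. For a collection $\fB$ of sets of finite positive
measure, put
\[
\cM_\fB f=\sup_{B\in\fB}\avg fB\one_B,\qquad
\avg fB=\frac1{\mu(B)}\int_B|f|\,d\mu .
\]
As usual, $\|f\|_{p,\infty}^p=\sup_{\lambda>0}\lambda^p\mu\{|f|>\lambda\}$ and
$q'=q/(q-1)$. The following notions are those of \cite{KL}.

\begin{definition}\label{d:sparse}
A collection $\cR$ is \emph{sparse}, with constant $0<\gamma<1$, if there are
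pairwise disjoint measurable sets $E_R\subset R$, $R\in\cR$, with
$\mu(E_R)\ge\gamma\mu(R)$. It is a \emph{martingale collection} if any two of
its members are nested or disjoint. It is a \emph{finite-martingale collection},
with constants $C$ and $d$, if there are martingale collections
$\fB_1,\dots,\fB_d$ such that every $R\in\cR$ lies in some
$R'\in\fB_1\cup\dots\cup\fB_d$ with $\mu(R')\le C\mu(R)$.
\end{definition}

We take all collections to be countable, so that the functions below are
measurable. Nothing is lost by this. If the sets $\{\cM_\cS f>t\}$, $t>0$, have
finite measure, then by the disjointness of the $E_R$ only countably many
$R\in\cS_k$ have $\avg fR>0$, and only their enlargements $R'$ matter.

The one outside result used in the proof is Doob's maximal inequality
\cite[Ch.~VII]{Doob}, in this form.

\begin{prior}\label{t:Doob}
If $\fB$ is a martingale collection and $1<q<\infty$, then
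$\|\cM_\fB g\|_{q'}\le q\|g\|_{q'}$.
\end{prior}

This holds in any measure space. For finite $\fB$, the set
$\Omega_t=\{\cM_\fB g>t\}$ is the disjoint union of the maximal $B$ with
$\avg gB>t$, so $t\mu(\Omega_t)\le\int_{\Omega_t}|g|\,d\mu$. Integrate against
$q't^{q'-2}\,dt$ and apply H\"older's inequality. The countable case follows by
monotone convergence.

Now let $\cS_1,\dots,\cS_N$ be finite-martingale sparse collections with common
constants $\gamma,C,d$. The collections $\fB_i$ may depend on $k$. Let
$\cS=\bigcup_k\cS_k$, and let $\Lambda$ be as in \eqref{e:ops}.

\begin{theorem}\label{t:main}
For every $0<p<\infty$ and every measurable $f$,
\begin{align}
\|\Lambda f\|_{p,\infty}&\lesssim\log_+N\cdot\|\cM_\cS f\|_{p,\infty},\label{e:weak}\\
\|\Lambda f\|_{p}&\lesssim\log_+N\cdot\|\cM_\cS f\|_{p}.\label{e:strong}
\end{align}
In both, the implied constant is at most $2^{1+2/p}(2p+1)\,Cd/\gamma$.
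\end{theorem}

Taking the supremum over $\|f\|_p=1$ gives Corollary~\ref{c:norm}, and hence
Theorem~\ref{t:KL}.

\section{Proof of Theorem~\ref{t:main}}

Put $A=Cd/\gamma$. We begin with the standard estimate for a single collection.

\begin{lemma}\label{l:one}
Let $\cR$ be a finite-martingale sparse collection with constants $\gamma,C,d$.
Let $G\ge0$ be measurable, and let $0\le a_R<\infty$ be numbers such that
$a_R\le G$ on $R$, for each $R\in\cR$. Then
\[
\Bigl\|\sum_{R\in\cR}a_R\one_R\Bigr\|_q\le Aq\,\|G\|_q,\qquad 1<q<\infty.
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $\cR$ is finite, so that
$u=\sum_Ra_R\one_R$ is in $L^q$. With $g=u^{q-1}$, sparseness and H\"older's
inequality give
\[
\|u\|_q^q=\sum_{R}a_R\avg gR\,\mu(R)
\le\frac1\gamma\sum_{R}\int_{E_R}G\cdot\cM_\cR g\,d\mu
\le\frac1\gamma\|G\|_q\|\cM_\cR g\|_{q'} .
\]
Since $\avg gR\le C\avg g{R'}$, we have $\cM_\cR g\le C\sum_{i=1}^d\cM_{\fB_i}g$.
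By Theorem~\ref{t:Doob},
$\|\cM_\cR g\|_{q'}\le Cdq\|g\|_{q'}=Cdq\|u\|_q^{q-1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{e:weak} and \eqref{e:strong}]
Let $F=\cM_\cS f$ and $q=2p+\log_+N$. For $\lambda>0$ set
\[
G=\min\{F,\lambda\},\qquad
u_k=\sum_{R\in\cS_k}\min\{\avg fR,\lambda\}\,\one_R .
\]
The coefficient of $\one_R$ is at most $G$ on $R$, so Lemma~\ref{l:one} gives
$\|u_k\|_q\le Aq\|G\|_q$. If $F(x)\le\lambda$, then $\avg fR\le\lambda$ for every
$R\in\cS$ that contains $x$, and so $\Lambda f(x)=\max_ku_k(x)$. If
$F(x)>\lambda$, then $G(x)=\lambda$. Hence, by Chebyshev's inequality,
\begin{align*}
\mu\{\Lambda f>2Aq\lambda\}
&\le\mu\{F>\lambda\}+\sum_{k=1}^N\mu\{u_k>2Aq\lambda\}\\
&\le(1+N2^{-q})\,\lambda^{-q}\|G\|_q^q .
\end{align*}
Since $N\le2^q$, the layer-cake formula for $\|G/\lambda\|_q^q$ turns this into
\begin{equation}\label{e:key}
\mu\{\Lambda f>2Aq\lambda\}\le2\int_0^1\mu\{F>s\lambda\}\,qs^{q-1}\,ds,
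\qquad\lambda>0.
\end{equation}

For \eqref{e:weak}, multiply \eqref{e:key} by $\lambda^p$ and take the supremum
over $\lambda$. For \eqref{e:strong}, integrate it against
$p\lambda^{p-1}\,d\lambda$. Either operation sends $\mu\{F>s\lambda\}$ to
$s^{-p}\|F\|^p$, where $\|\cdot\|$ stands for $\|\cdot\|_{p,\infty}$ or
$\|\cdot\|_p$ respectively. In both cases, as $q\ge2p$,
\[
(2Aq)^{-p}\|\Lambda f\|^p\le2\|F\|^p\int_0^1qs^{q-p-1}\,ds
=\frac{2q}{q-p}\|F\|^p\le4\|F\|^p .
\]
It remains to note that $q\le(2p+1)\log_+N$.
\end{proof}

\section{Extensions}

The factor $\log_+N$ is sharp for every $p$. An example based on independence is
sketched in \cite[\S4]{KL}, and here is an explicit one. Let $N=2^m$, and let
$I_1,\dots,I_N$ be the dyadic subintervals of $[0,1)$ of length $2^{-m}$. Let
$\cS_k$ consist of the $m+1$ dyadic intervals $I$ with
$I_k\subset I\subset[0,1)$. This is a sparse martingale collection with
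$\gamma=1/2$. For $f=\one_{[0,1)}$ we have $\cM_\cS f=f$ and $\Lambda f=(m+1)f$.
The norms of $\cM_\cS$ in Theorem~\ref{t:KL} are bounded independently of $N$, so
Corollary~\ref{c:norm} is sharp as well.

The proof in \cite{KL} starts by replacing each set $R$ with its enlargement
$R'$, a step that can increase the norm of $\cM_\cS$. For instance, let
$R_0,\dots,R_N$ be disjoint sets of measure one, and for $k\ge1$ let
$\cS_k=\{R_k\}$ and $R_k'=R_0\cup R_k$. Then $\cM_\cS$ has norm one on $L^p$,
while the maximal function of the enlarged sets has norm at least $N^{1/p}/2$.
This difficulty does not arise above, since the enlargements are applied only to
the dual function $g$, one collection at a time.

In fact, that is the only use of the finite-martingale hypothesis. For arbitrary
sparse collections, the same proof gives, in either of the two quasi-norms,
\[
\|\Lambda f\|\le\frac{2^{1+2/p}}\gamma
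\max_{k}\|\cM_{\cS_k}\|_{L^{q'}\to L^{q'}}\cdot\|\cM_\cS f\|,
\qquad q=2p+\log_+N .
\]
For example, the maximal function over axis-parallel rectangles in $\mathbb R^n$
has norm $O(q^n)$ on $L^{q'}$, by iterating the one-dimensional bound. Sparse
collections of such rectangles therefore satisfy
\[
\|\Lambda\|_{L^p\to L^p}\lesssim(\log_+N)^n,\qquad1<p<\infty .
\]
The power $n$ is needed. The $2^{mn}$ products
$\cS_{k_1}\times\dots\times\cS_{k_n}$ of the dyadic collections above are sparse
with $\gamma=2^{-n}$, and for them $\Lambda\one_{[0,1)^n}=(m+1)^n$ on $[0,1)^n$.
So the bound $\log_+N$ stated for rectangles in \cite[\S2]{KL} should read
$(\log_+N)^n$. This does not affect Theorem~\ref{t:KL}, because for $n\ge2$ the
rectangles do not form a finite-martingale collection.

In our examples $\cM_\cS$ has bounded norm. They do not show whether the losses
from the sparse sums and from the maximal function can occur together in the
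directional setting.

\begin{question}
For the collections of rectangles in $N$ directions considered in
\cite[\S2]{KL}, one has $\|\Lambda\|_{L^2\to L^2}\lesssim(\log_+N)^2$. Is the
exponent $2$ best possible?
\end{question}

\end{document}
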